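\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\P{{\mathrm P}}
\def\E{{\mathrm E}}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\sT}{\mathsf T}
\allowdisplaybreaks

\begin{document}

\title{\LARGE On the local power of the boosted Chatterjee's rank correlation:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-3em}

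\begin{abstract}
\citet{LH} showed that Chatterjee's rank correlation, when built from $M$ right nearest neighbors instead of one, detects Gaussian rotation alternatives at a nearly parametric rate. Their proof rests on long covariance calculations and, for the converse, on a central limit theorem. We give a short, self-contained proof that uses neither. The statistic is an average of values of one quadratic polynomial at indicator vectors, and each value can be expanded separately. The resulting expansion yields both halves of the theorem. It is valid for every $M=o(n)$ and determines the critical detection boundary throughout this range. For large $M$, that boundary is smaller by a factor $\sqrt{\log(n/M)}$ than the one Lin and Han conjectured.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that we observe $n$ independent copies of a pair $(X,Y)$ of continuous random variables and wish to test
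\[
H_0:\ X\text{ and }Y\text{ are independent}.
\]
The rank correlation of \citet{Ch21}, which estimates the dependence measure of \citet{DSS}, gives a distribution-free and consistent test. Its weakness is local power. \citet{CB} and \citet{SDH} found it rate-inefficient against standard alternatives, and \citet{ADN} located its detection boundary at $n^{-1/4}$.

\citet{LH} proposed a remedy, a coefficient $\xi_{n,M}$ that compares each observation with its $M$ right nearest neighbors. Their main theorem (Theorem 4.2; all numbers refer to the arXiv version of August 2021) concerns Gaussian pairs with correlation $\rho_n\to0$ and the rate
\begin{equation}\label{eq:zeta}
\zeta_{n,M}:=\big[(n^{1/2}M^{-3/2})\vee M^{-1/2}\big]\wedge\big[(nM)^{-1/4}\vee(n^{-1/2}M^{1/4})\big].
\end{equation}
It assumes $\log n\prec M\prec n/(\log n)^{3/2}$ and a test calibrated by a diverging number of simulations, and it has two parts. If $|\rho_n|\succ\zeta_{n,M}$, the power tends to one. If $|\rho_n|\prec\zeta_{n,M}$, $M\prec n^{1/4}$, and the level $\alpha$ is small enough, the power is asymptotically at most a constant $\beta_\alpha<1$.

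The original proof enumerates the covariances among the $nM$ summands of $\xi_{n,M}$, first under the null and then under the alternative. The leading terms cancel, so their constants have to be computed exactly. The second part also requires a H\'ajek representation and the normal approximation of \citet{Ch08}. We know of no other proof. The closest later work is that of \citet{AD}, who obtain the Gaussian local power of a kernel estimator of the same measure through permutation moments, Hermite expansions, and central limit theorems. \citet{NLLC} give the null variance and null limit law of a blockwise estimator.

In this paper we prove the theorem of Lin and Han, in a stronger form (Theorem \ref{thm:power}), from two observations.
\begin{itemize}
\item[(i)] Up to scaling, $\xi_{n,M}$ is the average over $k$ of a fixed quadratic polynomial in the indicators $\ind(Y_i\ge Y_k)$. Given $Y_k$ and the $X_i$'s, these indicators are independent, and each term of the average is already as small as we need. So covariances between different terms never enter. This leads to an expansion of the statistic under a general small shift of the responses (Theorem \ref{thm:shift}).
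\item[(ii)] The converse needs no limit law. It only needs the null distribution to put little mass on short intervals. This follows from the same expansion, applied to a shift that moves the statistic but barely changes the law of the data.
\end{itemize}
The moment formulas and the central limit theorem of \citet{LH} are neither used nor reproved.

Several ingredients are borrowed. Writing a minimum of ranks as a sum of indicators, and Taylor expanding the conditional distribution function to find a quadratic and a linear signal, are steps of the proof of Lin and Han. Splitting a polynomial into centered linear and quadratic parts goes back to \citet{Ho}. Bounding concentration by a perturbation that is small in total variation is the method of \citet{Ch19}, with a precursor in \citet{Ja}. The random-sign perturbation and its second moment calculation are standard in minimax testing \citep{IS}.

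\paragraph*{Paper organization.} Section \ref{sec:prelim} recalls the coefficient and the test and gives the quadratic representation. Section \ref{sec:power} states the expansion and the local power theorem, and Section \ref{sec:proof} proves them. Two elementary lemmas are verified in the appendix.

\paragraph*{Notation.} Limits are taken as $n\to\infty$, and most quantities depend on $n$. We write $a_n\prec b_n$ or $b_n\succ a_n$ for $a_n/b_n\to0$, and $\lesssim$ for an inequality up to a universal constant. The symbols $\vee$ and $\wedge$ denote maximum and minimum, $t_+:=t\vee0$, and $\ind(\cdot)$ is the indicator function. The vector of ones is $\one$, the Euclidean norm is $\|\cdot\|$, and $\varphi$ and $\Phi$ are the standard normal density and distribution function.

\section{Correlation coefficients and tests}\label{sec:prelim}

\subsection{The coefficient and test of Lin and Han}

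Label the observations so that $X_1<\dots<X_n$, and put $\bX:=(X_1,\dots,X_n)^\top$ and $\bY:=(Y_1,\dots,Y_n)^\top$. Let $1\le M<n$. Set $j_m(i):=i+m$ if $i+m\le n$, and $j_m(i):=i$ otherwise. For $y\in\R^n$ with distinct entries and ranks $r_i:=\sum_k\ind(y_i\ge y_k)$, define
\begin{equation}\label{eq:xi}
\xi_{n,M}(y):=-2+\frac{6\sum_{i=1}^n\sum_{m=1}^M r_i\wedge r_{j_m(i)}}{(n+1)[nM+M(M+1)/4]},
\qquad
\xi^\pm_{n,M}(y):=\xi_{n,M}(y)\vee\xi_{n,M}(-y).
\end{equation}
The test compares $\xi^\pm_{n,M}(\bY)$ with its values at $B$ independent uniform permutations. We realize these as the ranks of independent $N(0,I_n)$ vectors $\bZ^{(1)},\dots,\bZ^{(B)}$, independent of the data. At level $\alpha\in(0,1)$ the test is
\begin{equation}\label{eq:test}
\sT_{\alpha,B}:=\ind(\widehat p\le\alpha),\qquad
\widehat p:=\frac1{1+B}\Big\{1+\sum_{b=1}^B\ind\Big(\xi^\pm_{n,M}(\bZ^{(b)})\ge\xi^\pm_{n,M}(\bY)\Big)\Big\}.
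\end{equation}

\subsection{A quadratic representation}

Let $\cE:=\{(i,j):1\le i<j\le n,\ j-i\le M\}$ be the set of neighboring pairs, so that $|\cE|=nM-M(M+1)/2$. The fractions of right and left neighbors that index $i$ lacks are
\[
\ell_i:=(i+M-n)_+/M\qquad\text{and}\qquad \ell'_i:=\ell_{n+1-i}.
\]
The nonzero entries of each vector are $1/M,2/M,\dots,1$. Put $d:=\ell-\ell'$.

Let $A_{ij}:=\ind(0<|i-j|\le M)/(2M)$. We center $A$ and $\ell$. The average off-diagonal entry of $A$ is $a:=|\cE|/\{Mn(n-1)\}\le1/(n-1)$, and the average entry of $\ell$ is $\bar\ell:=(M+1)/(2n)$. Define
\[
W:=A-a(\one\one^\top-I_n),\qquad G(x):=x^\top Wx+(\ell-\bar\ell\one)^\top x.
\]
Thus $W$ is symmetric with zero diagonal, $\one^\top W\one=0$, and
\begin{equation}\label{eq:Wlower}
x^\top Wx\ \ge\ \frac1M\sum_{(i,j)\in\cE}x_ix_j-\frac{(\one^\top x)^2}{n-1}\qquad\text{for all }x\in\R^n.
\end{equation}
Finally, let $J_k(y)\in\{0,1\}^n$ have entries $\ind(y_i\ge y_k)$, $i=1,\dots,n$, and put
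\[
T(y):=\frac1n\sum_{k=1}^nG(J_k(y)),\qquad T^\pm(y):=T(y)\vee T(-y).
\]

\begin{lemma}[Elementary properties of $G$]\label{lem:G}\leavevmode
\begin{enumerate}[itemsep=0ex,label=(\roman*)]
\item $\xi_{n,M}(y)=6nT(y)/\{(n+1)[n+(M+1)/4]\}$.
\item For every $i$, $\sum_j|W_{ij}|\le2$ and $\sum_jW_{ij}^2\le1/M$. Moreover, $\|Wx\|\le2\|x\|$ for all $x$, and $\|W\one\|\le\sqrt M$.
\item For $p\in[0,1]$ and $v\in\R^n$,
\[
G(p\one+v)=v^\top Wv+g(p)^\top v,
\]
where $g$ is affine, $g(1/2)=d/2$, $\one^\top g(p)=0$, $\max_i|g_i(p)|\le1$, and $\|g(p)\|\le\sqrt M$.
\item If $(U_i,V_i)$, $i=1,\dots,n$, are independent pairs of centered random variables bounded by $2$ in absolute value, then $\E[(U^\top WV)^2]\le8\,\E\|U\|^2/M$.
\end{enumerate}
\end{lemma}

By part (i), we may replace $\xi^\pm_{n,M}$ by $T^\pm$ in \eqref{eq:test}.

\section{Local power analysis}\label{sec:power}

\begin{assumption}\label{asp}
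Under $H_{1,n}$, the pair $(X,Y)$ is bivariate Gaussian with standard normal margins and correlation $\rho_n\in(-1,1)$, where $\rho_n\to0$.
\end{assumption}

Sorting by the $X_i$'s does not affect the law of the regression errors. Hence, under $H_{1,n}$,
\begin{equation}\label{eq:model}
\bY=\sqrt{1-\rho_n^2}\,(\bZ+\theta\bX),\qquad\theta:=\rho_n/\sqrt{1-\rho_n^2},
\end{equation}
where $\bZ\sim N(0,I_n)$ is independent of $\bX$. Since $T$ depends only on ranks, $T(\pm\bY)=T(\pm(\bZ+\theta\bX))$. We therefore study how $T(\bZ)$ responds to a shift. Define
\[
\omega:=\sqrt{n/M}\vee\sqrt M,\qquad\lambda:=\sqrt{\log(n/M)},\qquad
D(h):=\frac{h^\top Wh}{2\pi\sqrt3}+\frac{d^\top h}{4\sqrt\pi}.
\]
Note that $\omega\ge n^{1/4}$, and that $\lambda\to\infty$ when $M\prec n$.

\begin{theorem}[Expansion under a small shift]\label{thm:shift}
Let $1\le M\prec n$ and $\bZ\sim N(0,I_n)$. Let $h\in\R^n$ be a random vector independent of $\bZ$ with $n^{-1}\sum_i\E h_i^4\le\tau^4$, where $0\le\tau=\tau_n\to0$. Then
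\[
\E|T(\bZ)|\lesssim\omega\qquad\text{and}\qquad
\E\big|T(\bZ+h)-T(\bZ)-D(h)\big|=o(\omega+n\tau^2).
\]
\end{theorem}

The drift $D(\theta\bX)$ is controlled by two facts about Gaussian order statistics.

\begin{lemma}[Size of the drift]\label{lem:X}
Let $1\le M\prec n$ and let $\bX$ be an ordered standard normal sample. With probability tending to one,
\[
n/8\le\bX^\top W\bX\le3n\qquad\text{and}\qquad M\lambda\le d^\top\bX\le5M\lambda.
\]
\end{lemma}

Balancing the drift $n\theta^2+M\lambda|\theta|$ against the noise level $\omega$ gives the rate
\[
\zeta^*_{n,M}:=\frac{\omega}{M\lambda}\wedge\sqrt{\frac\omega n}.
\]

\begin{theorem}[Local power]\label{thm:power}
Let Assumption \ref{asp} hold, let $1\le M\prec n$, and fix $\alpha\in(0,1)$.
\begin{enumerate}[itemsep=0ex,label=(\roman*)]
\item If $|\rho_n|\succ\zeta^*_{n,M}$ and $B\to\infty$, then $\lim_{n\to\infty}\P_{H_{1,n}}(\sT_{\alpha,B}=1)=1$.
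\item If $|\rho_n|\prec\zeta^*_{n,M}$, then $\limsup_{n\to\infty}\P_{H_{1,n}}(\sT_{\alpha,B}=1)\le\alpha$ for any sequence $B\ge1$.
\end{enumerate}
\end{theorem}

\begin{remark}[Relation to the theorem of Lin and Han]
In our notation, \eqref{eq:zeta} reads $\zeta_{n,M}=(\omega/M)\wedge\sqrt{\omega/n}$. So $\zeta^*_{n,M}\le\zeta_{n,M}$ for large $n$, and part (i) contains their Theorem 4.2(i). If $M\le\sqrt n$, then
\[
\frac{\omega/(M\lambda)}{\sqrt{\omega/n}}\ge\frac{\sqrt\omega}{\lambda}\ge\frac{n^{1/8}}{\sqrt{\log n}}\to\infty,
\]
so $\zeta^*_{n,M}=\zeta_{n,M}$ for large $n$. Part (ii) therefore contains their Theorem 4.2(ii), with $\beta_\alpha=\alpha$ at every level.
\end{remark}

\begin{remark}[The conjectured boundary]
\citet[Remark 4.5]{LH} conjectured that $\zeta_{n,M}$ is the critical boundary for large $M$ as well. Since $\zeta_{n,M}/\lambda\le\zeta^*_{n,M}\le\zeta_{n,M}$ for large $n$, Theorem \ref{thm:power} confirms their exponent for every $M=\lfloor n^\gamma\rfloor$ with $0<\gamma<1$. The conjecture as stated does need a logarithmic correction. For $n^{2/3}\le M\prec n$ we have $\zeta_{n,M}=M^{-1/2}$ and, for large $n$, $\zeta^*_{n,M}=\zeta_{n,M}/\lambda$. The power then tends to one at $\rho_n=\zeta_{n,M}/\sqrt\lambda\prec\zeta_{n,M}$.
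\end{remark}

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:shift}}

\begin{proof}
Put $\Gamma:=\omega+n\tau^2$, which tends to infinity. Call a random variable \emph{negligible} if its expected absolute value is $o(\Gamma)$.

{\bf Step I.} We first isolate one term of the average. Let $K$ be uniform on $\{1,\dots,n\}$ and independent of $(h,\bZ)$. Put
\[
\cF:=\sigma(h,K,Z_K),\qquad p:=\Phi(-Z_K),\qquad u:=h-h_K\one,
\]
and abbreviate $g(p)$ to $g$. Since $\E h_K^4\le\tau^4$, the inequalities of Minkowski and Jensen give
\begin{equation}\label{eq:u}
\E\sum_i|u_i|^q\le n(2\tau)^q\qquad\text{for }1\le q\le4.
\end{equation}
Define vectors $\nu,e,\delta$ by $\nu_i:=\Phi(u_i-Z_K)-\Phi(-Z_K)$ for all $i$, by $e_K=\delta_K:=0$, and by
\[
\ind(Z_i\ge Z_K)=p+e_i,\qquad\ind(Z_i+u_i\ge Z_K)=p+e_i+\nu_i+\delta_i\qquad\text{for }i\ne K.
\]
Given $\cF$, the vectors $\nu$ and $g$ are fixed, and the pairs $(e_i,\delta_i)$ are independent and centered, with $|e_i|\le1$ and $|e_i+\delta_i|\le1$. The difference $\nu_i+\delta_i$ of the two indicators takes only the values $0$ and $\operatorname{sign}(u_i)$, so
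\begin{equation}\label{eq:delta}
\E[\delta_i^2\mid\cF]\le|\nu_i|\le|u_i|.
\end{equation}

The vectors $J_K(\bZ)$ and $p\one+e$ lie in $[0,1]^n$ and differ only in coordinate $K$. The same holds for $J_K(\bZ+h)$ and $p\one+e+\nu+\delta$, because $\nu_K=0$. On $[0,1]^n$ each partial derivative of $G$ is at most $5$ in absolute value, by Lemma \ref{lem:G}(ii). Lemma \ref{lem:G}(iii) thus gives, with both $O(1)$ terms bounded by $10$,
\begin{align}
G(J_K(\bZ))&=e^\top We+g^\top e+O(1),\label{eq:null}\\
G(J_K(\bZ+h))-G(J_K(\bZ))&=\big[\nu^\top W\nu+g^\top\nu\big]\notag\\
&\quad+\big[g^\top\delta+2\nu^\top W(e+\delta)+\delta^\top W(2e+\delta)\big]+O(1).\label{eq:diff}
\end{align}

{\bf Step II.} We next bound the centered terms, in each case by conditioning on $\cF$. In \eqref{eq:null}, Lemma \ref{lem:G} gives $\E[(e^\top We)^2]\le8n/M$ and $\E[(g^\top e)^2]\le M$. Hence $\E|T(\bZ)|\le\E|G(J_K(\bZ))|\lesssim\omega$, which is the first claim. In \eqref{eq:diff}, Lemma \ref{lem:G} together with \eqref{eq:u} and \eqref{eq:delta} gives
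\begin{align*}
\E[(g^\top\delta)^2]&\le\E\sum_i|g_i||u_i|\le\sqrt M\,\E\|u\|\le2\sqrt{Mn}\,\tau\le2\Gamma^{3/2},\\
\E[(\nu^\top W(e+\delta))^2]&\le\E\|W\nu\|^2\le4\,\E\|u\|^2\le16\Gamma,\\
\E[(\delta^\top W(2e+\delta))^2]&\le\frac8M\,\E\sum_i|u_i|\le\frac{16n\tau}M\le16\tau\Gamma^2.
\end{align*}
All three bounds are $o(\Gamma^2)$, so the second bracket in \eqref{eq:diff} is negligible.

{\bf Step III.} We now linearize the first bracket. Let $\tilde\nu:=\varphi(Z_K)u$. Taylor's theorem gives $|\nu_i-\tilde\nu_i|\le u_i^2$, so $\E\|\nu-\tilde\nu\|^2\le16n\tau^4$. Replacing $\nu$ by $\tilde\nu$ changes the bracket by
\[
\big|\{W(\nu+\tilde\nu)+g\}^\top(\nu-\tilde\nu)\big|\le\big(4\|u\|+\sqrt M\big)\|\nu-\tilde\nu\|.
\]
Next we replace $u$ by $h$. We have $g^\top u=g^\top h$, and $\one^\top W\one=0$ gives
\[
|u^\top Wu-h^\top Wh|=2|h_K|\,|h^\top W\one|\le2\sqrt M\,|h_K|\,\|h\|.
\]
By the Cauchy--Schwarz inequality, both errors have expectation $\lesssim n\tau^2(\tau+\sqrt{M/n})=o(\Gamma)$. So, up to a negligible term, the difference \eqref{eq:diff} equals $\psi(Z_K)$, where
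\[
\psi(z):=\varphi(z)^2\,h^\top Wh+\varphi(z)\,g(\Phi(-z))^\top h.
\]

{\bf Step IV.} It remains to average over $K$. Conditional expectation given $(h,\bZ)$ preserves negligibility, so
\[
T(\bZ+h)-T(\bZ)-\frac1n\sum_{k=1}^n\psi(Z_k)
\]
is negligible. Given $h$, the variables $\psi(Z_k)$ are i.i.d.\ and bounded in absolute value by $2\|h\|^2+\sqrt M\|h\|$. The expected distance between their average and its conditional mean is therefore at most $n^{-1/2}(2n\tau^2+\sqrt{Mn}\,\tau)=o(\Gamma)$. Since $g$ is affine, $g(\Phi(-z))+g(\Phi(z))=2g(1/2)=d$. By the symmetry of $\varphi$, the conditional mean is
\[
h^\top Wh\int\varphi^3+\frac{d^\top h}2\int\varphi^2=D(h).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:power}}

We work with the representation \eqref{eq:model} and put $\Delta:=n\theta^2+M\lambda|\theta|$. Since $\theta=\rho_n(1+o(1))$, the hypothesis of part (i) gives $\Delta\succ\omega$, and that of part (ii) gives $\Delta\prec\omega$. Apply Theorem \ref{thm:shift} to $(\bZ,\theta\bX)$ and to $(-\bZ,-\theta\bX)$, with $\tau=3^{1/4}|\theta|$. For either sign,
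\begin{equation}\label{eq:alt}
T(\pm\bY)=T(\pm\bZ)+D(\pm\theta\bX)+o_\P(\omega+\Delta),\qquad T(\pm\bZ)=O_\P(\omega).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:power}(i)]
Replacing $\bY$ by $-\bY$ leaves the test unchanged, so we may assume $\theta\ge0$. By Lemma \ref{lem:X}, $D(\theta\bX)\ge\Delta/100$ with probability tending to one. Then \eqref{eq:alt} shows that $T^\pm(\bY)/\omega\to\infty$ in probability, whereas $T^\pm(\bZ^{(1)})=O_\P(\omega)$. By Markov's inequality,
\[
\alpha\,\P(\widehat p>\alpha)\le\E\,\widehat p\le\frac1{1+B}+\P\big(T^\pm(\bZ^{(1)})\ge T^\pm(\bY)\big)\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}(ii)]
Fix $\eta>0$, and put $\epsilon:=\eta/25$ and $\kappa:=\{\exp(2\eta^2)-1\}^{1/2}$.

{\bf Step I.} We construct a shift $h$, independent of $\bZ$, such that
\begin{equation}\label{eq:decoy}
\P\big(T(\bZ+h)\ge T(\bZ)+\epsilon\omega\big)\to1\qquad\text{and}\qquad\E\exp(h^\top h')\le\exp(2\eta^2),
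\end{equation}
where $h'$ is an independent copy of $h$. For each $n$ we use one of two choices.

(a) If $M\le\sqrt n$, cut $\{1,\dots,n\}$ into consecutive blocks of length $4M$, the last possibly shorter. Give each block an independent uniform sign, and let $s_i$ be the sign of the block containing $i$. Take $h:=\tau s$ with $\tau:=\eta^{1/2}(nM)^{-1/4}$, so that $n\tau^2=\eta\omega$. There are at most $n/(4M)$ cuts, and each is straddled by at most $M^2$ pairs in $\cE$. All other pairs have $s_is_j=1$. Also $|\cE|\ge nM-M^2$ and $\E[(\one^\top s)^2]\le4Mn$. So \eqref{eq:Wlower} gives $s^\top Ws\ge n/2-O_\P(M)$. Since $|d^\top h|\le2M\tau=o(\sqrt M)$, we get
\[
D(h)\ge\frac{\eta\omega}{4\pi\sqrt3}-o_\P(\omega).
\]
If $n_1,n_2,\dots$ are the block lengths, then
\[
\E\exp(h^\top h')=\prod_j\cosh(\tau^2n_j)\le\exp\Big(\frac{\tau^4}2\sum_jn_j^2\Big)\le\exp(2Mn\tau^4)=\exp(2\eta^2).
\]

(b) If $M>\sqrt n$, take the deterministic shift $h:=\eta\ell/\sqrt M$. It meets the condition of Theorem \ref{thm:shift} with $\tau:=\eta(nM)^{-1/4}$, and $n\tau^2\le\eta^2\omega$. Here $h^\top h'=\|h\|^2\le\eta^2$ and $|h^\top Wh|\le2\eta^2$. Once $2M\le n$, we have $d^\top\ell=\|\ell\|^2\ge M/3$, so
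\[
D(h)\ge\frac{\eta\omega}{12\sqrt\pi}-o(\omega).
\]

In both cases $n\tau^2=O(\omega)$. As $4\pi\sqrt3$ and $12\sqrt\pi$ are less than $25$, Theorem \ref{thm:shift} yields \eqref{eq:decoy}.

{\bf Step II.} We deduce that $T(\bZ)$ is unlikely to fall in any short interval. The law of $\bZ+h$ has density $L(z):=\E\exp(h^\top z-\|h\|^2/2)$ with respect to that of $\bZ$. Integrating over $\bZ$ first shows that $\E[L(\bZ)^2]=\E\exp(h^\top h')$. Hence $\E|L(\bZ)-1|\le\kappa$, and the two laws differ by at most $\kappa$ on every event. By \eqref{eq:decoy}, uniformly in $t\in\R$,
\[
\P(T(\bZ)>t-\epsilon\omega)\le\P(T(\bZ+h)>t)+o(1)\le\P(T(\bZ)>t)+\kappa+o(1).
\]
In other words,
\begin{equation}\label{eq:anti}
\sup_t\P\big(t-\epsilon\omega<T(\bZ)\le t\big)\le\kappa+o(1).
\end{equation}

{\bf Step III.} Finally we compare the test applied to $\bY$ with the test applied to $\bZ$. Let $q:=\lfloor\alpha(1+B)\rfloor$, and let $C$ be the $q$-th largest of $T^\pm(\bZ^{(1)}),\dots,T^\pm(\bZ^{(B)})$, with $C:=\infty$ if $q=0$. The test rejects exactly when $T^\pm(\bY)>C$. By exchangeability, $\P(T^\pm(\bZ)>C)\le q/(1+B)\le\alpha$.

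Since $\Delta\prec\omega$, Lemma \ref{lem:X} and \eqref{eq:alt} give $T^\pm(\bY)=T^\pm(\bZ)+o_\P(\omega)$. Outside an event of probability $o(1)$, rejection therefore implies $T^\pm(\bZ)>C-\epsilon\omega$. In that case either $T^\pm(\bZ)>C$, or one of $T(\bZ)$ and $T(-\bZ)$ lies in $(C-\epsilon\omega,C]$. As $C$ is independent of $\bZ$, and $-\bZ$ has the law of $\bZ$, \eqref{eq:anti} gives
\[
\limsup_{n\to\infty}\P_{H_{1,n}}(\sT_{\alpha,B}=1)\le\alpha+2\kappa.
\]
Letting $\eta\to0$ sends $\kappa$ to zero.
\end{proof}

\appendix

\section{Proofs of the auxiliary results}

\subsection{Proof of Lemma \ref{lem:G}}

\begin{proof}
(i) The double sum in \eqref{eq:xi} is $S:=\sum_{(i,j)\in\cE}r_i\wedge r_j+M\sum_i\ell_ir_i$. Write $J_k=J_k(y)$. Since $r_i\wedge r_j=\sum_k\ind(y_i\ge y_k)\ind(y_j\ge y_k)$, we have $S/M=\sum_k(J_k^\top AJ_k+\ell^\top J_k)$. If $x\in\{0,1\}^n$ has $t$ ones, then $x^\top Ax+\ell^\top x=G(x)+at(t-1)+\bar\ell t$. As $k$ varies, the number of ones in $J_k$ takes each of the values $1,\dots,n$ once. Hence
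\[
\frac SM=nT(y)+\frac{a(n+1)n(n-1)}3+\frac{\bar\ell n(n+1)}2=nT(y)+\frac{n+1}3\Big(n+\frac{M+1}4\Big),
\]
and substitution in \eqref{eq:xi} gives the claim.

(ii) The rows of $A$ sum to at most $1$ and $(n-1)a\le1$, so $\sum_j|W_{ij}|\le2$. As $W$ is symmetric, its operator norm is then at most $2$. Both $A_{ij}$ and $a$ lie in $[0,1/(2M)]$, so $|W_{ij}|\le1/(2M)$ and $\sum_jW_{ij}^2\le1/M$. Let $w:=\ell-\bar\ell\one$ and $w':=\ell'-\bar\ell\one$. These vectors are orthogonal to $\one$, have entries in $[-1,1]$, and have norm at most $\|\ell\|\le\sqrt M$. Counting neighbors gives $2A\one=2\one-\ell-\ell'$. Subtracting the average entry gives $2W\one=-w-w'$, so $\|W\one\|\le\sqrt M$.

(iii) Expand $G(p\one+v)$ and use $\one^\top W\one=w^\top\one=0$. This gives the identity with $g(p)=w+2pW\one=(1-p)w-pw'$. The properties of $g$ follow from those of $w$ and $w'$.

(iv) We have $U^\top WV=\sum_{i<j}W_{ij}(U_iV_j+U_jV_i)$. The summands are orthogonal, because two distinct pairs $\{i,j\}$ always have an index that occurs in only one of them. Therefore, by (ii),
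\[
\E[(U^\top WV)^2]\le2\sum_{i\ne j}W_{ij}^2\,\E U_i^2\,\E V_j^2\le\frac8M\,\E\|U\|^2.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:X}}

\begin{proof}
{\bf The quadratic term.} The upper bound follows from $\bX^\top W\bX\le2\|\bX\|^2$ and the law of large numbers. For the lower bound, each of $(-1,0)$, $(0,1)$, and $(1,\infty)$ has Gaussian measure greater than $1/7$. So, with probability tending to one, each contains at least $n/7\ge M$ observations. On this event, at least $M(n/7-M)$ pairs in $\cE$ have $X_iX_j\ge1$. A pair in $\cE$ with $X_iX_j<0$ joins one of the $M$ largest negative observations to one of the $M$ smallest positive ones. There are at most $M^2$ such pairs, and each has $X_iX_j\ge-1$. Since $\one^\top\bX\sim N(0,n)$, \eqref{eq:Wlower} gives $\bX^\top W\bX\ge n/7-2M-O_\P(1)$ on this event, and the lower bound follows.

{\bf The linear term.} The number of observations above $\lambda$ is binomial with mean $n\Phi(-\lambda)=M\exp(\lambda^2)\Phi(-\lambda)\succ M$. By Chebyshev's inequality and symmetry, with probability tending to one the $M$ largest observations exceed $\lambda$ and the $M$ smallest lie below $-\lambda$. Then $d^\top\bX\ge2\lambda\sum_i\ell_i\ge M\lambda$. For the upper bound, $\sum_i|d_i|\le2M$ and $|d_i|\le1$ give
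\[
d^\top\bX\le4M\lambda+\sum_i|X_i|\,\ind(|X_i|>2\lambda).
\]
The last sum has expectation $2n\varphi(2\lambda)\le M\prec M\lambda$, so Markov's inequality finishes the proof.
\end{proof}

\end{document}
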